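# Quantitative Invertibility of Random Matrices: an Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n=M+N_n$, where $M$ is a fixed complex matrix of norm at most $\exp(n^c)$ and $N_n$ has i.i.d. complex entries with mean $0$ and variance $1$. We give a short proof of Jain's lower tail bound for the least singular value of $M_n$, with a better exponent and a wider range of parameters. The proof is a union bound based on one covering theorem, which follows from the Cauchy–Schwarz and triangle inequalities in $L^2(\mathbb C)$. We also show that the published statement needs an upper bound on the target probability, and we prove it under a bound that is sharp up to a factor of $2$.

## 1. Introduction

The *least singular value* of an $n\times n$ complex matrix $A$ is
$$s_n(A):=\min_{\|x\|_2=1}\|Ax\|_2 .$$
For random $A$, one would like upper bounds on $\Pr(s_n(A)\le\eta)$. The case $\eta=0$ is the singularity problem studied by Komlós [11] and by Kahn, Komlós and Szemerédi [10]. For centered i.i.d. real subgaussian entries, Rudelson and Vershynin [13] found the correct dependence on $\eta$.

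### 1.1 Smoothed analysis

Throughout, $\xi$ is a complex random variable with mean $0$ and variance $1$, and $n\ge2$. We put $M_n:=M+N_n$, where $M$ is a fixed $n\times n$ complex matrix and the entries of $N_n$ are independent copies of $\xi$.

Sankar, Spielman and Teng [14] treated Gaussian noise. Tao and Vu [16, 18] treated general noise when $\|M\|$ and the reciprocal of the target probability $\alpha$ are polynomial in $n$. Jain [8] went beyond the polynomial range. Write
$$L:=(\|M\|+\sqrt n)\,\alpha^{-1}n^2 .$$
Theorem 1.1 of [8] asserts that, for $\|M\|,\alpha^{-1}\le 2^{n^{0.001}}$ and some $C=C(\xi)$,
$$\Pr(s_n(M_n)\le\eta)\le C\alpha\qquad\text{whenever}\qquad \eta\le (CL)^{-300\log(\alpha^{-1})/\log n}.\tag{1}$$
The later results of Jain, Sah and Sawhney [9] and of Dong [4] assume real subgaussian noise and restrict $M$ further. We know of no other proof in the generality of (1).

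### 1.2 Our results

**Theorem 1.1.** *There is a constant $C$, depending only on $\xi$, with the following property. Let $\|M\|\le 2^{n^{0.05}}$ and $2^{-n^{0.05}}\le\alpha<1$. Then*
$$\Pr\left(s_n(M_n)\le L^{-J}\right)\le C\alpha,\qquad\text{where } J:=\left\lceil \frac52\cdot\frac{\log(n/\alpha)}{\log n}\right\rceil .$$

**Remark 1.2.** (i) Theorem 1.1 implies (1) for all $\alpha\le n^{-1/100}$. Indeed, write $\alpha=n^{-a}$. For $0.01\le a\le0.2$ we have $J=3\le300a$, and for $a>0.2$ we have $J\le 3.5+2.5a\le300a$.

(ii) Some upper bound on $\alpha$ is necessary in (1), although none is stated in [8]. We adapt examples of Rudelson (recorded in [9]) and of Tao and Vu [18]. Let $\xi$ be a uniform random sign, $H=2^{n^{0.001}}$ and $M=\operatorname{diag}(H,\dots,H,1)$. With probability $1/2$, the last column of $M_n$ is $(y,0)^T$ with $y\in\{\pm1\}^{n-1}$. In that case every coordinate of $M_n(-y/H,1)^T$ has modulus at most $n/H$. Hence
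$$\Pr(s_n(M_n)\le n^{3/2}/H)\ge1/2 .$$
For fixed $C$, large $n$ and $2n^{-1/300}\le\alpha<1$, the threshold in (1) is at least $n^{-3}H^{-1+1/\log n}>n^{3/2}/H$. So (1) is false for $2n^{-1/300}\le\alpha<1/(2C)$.

(iii) For every $\alpha$, Theorem 1.1 contains what the argument of [8] establishes. Section 4.5 of that paper uses an inequality which requires $\eta\le L^{-60\log(n/\alpha)/\log n}$.

(iv) For completeness, Appendix A treats the window $n^{-1/100}\le\alpha\le n^{-1/300}$, which the argument of [8] does not reach. Thus **(1) holds for all $\|M\|\le2^{n^{0.05}}$ and $2^{-n^{0.05}}\le\alpha\le n^{-1/300}$**. By (ii), the upper limit on $\alpha$ cannot be doubled.

**Discussion.** We keep the division into rich and poor vectors and the pigeonholing over scales, both due to Tao and Vu [16]. As in [8], we work with Gaussian integer vectors. Three changes shorten the proof.

- We round to integers once, before measuring any concentration. We therefore never compare the concentration functions of two nearby vectors. This removes the Diophantine approximation, the conditioning of rows and the concentration on the symmetric group used in [8].
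- We replace the counting theorem of [8] by a covering theorem valid at every radius. Its proof needs neither Fourier analysis nor finite fields.
- The covering theorem also applies to nearly sparse vectors, so compressible vectors need no separate treatment.

The proof of Theorem 1.1 quotes no result from random matrix theory or Littlewood–Offord theory.

### 1.3 The covering problem in inverse Littlewood–Offord theory

Inverse Littlewood–Offord theory [17] describes the vectors $w$ for which $\sum_j w_j\xi_j$ is concentrated. Ferber, Jain, Luh and Samotij [5] showed that one can count such vectors without describing them. We only need to cover them by few sets of small diameter. Below, $\rho_r$ is the concentration function of Definition 2.1, and $b=b(\xi)$ is the constant of Lemma 2.2.

**Theorem 1.3.** *Let $\Lambda\subset\mathbb C$ be finite and nonempty, let $r>0$ and $p\in(0,1]$, and let $k$ be a positive integer. Put $s:=128k^2b^{-2}\log(4/p)$. Then $\{w\in\Lambda^n:\rho_r(w)\ge p\}$ can be partitioned into at most*
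$$(3n|\Lambda|)^{s}\,\max\left\{1,\frac{8}{bkp}\right\}^{n}$$
*sets of $\ell^\infty$-diameter at most $8r/b$.*

**Remark 1.4.** The closest earlier result is the rough inverse theorem of Campos, Jenssen, Michelen and Sahasrabudhe [2, Theorem 2], for lazy sign sums modulo a prime. It simplifies the container theorem of Campos, Mattos, Morris and Morrison [3]. From [2] we take the idea of greedily choosing a few coordinates that confine the others to a small set. The gain from iterated sums goes back to Halász [6], and inequality (5) below is a small-ball form of a standard estimate (see [7, Section 3]).

In [2], the gain over the bound $O(1/p)$ per coordinate comes from iterating the greedy step and applying a Fourier lemma. Here the confining set is a ball for a subadditive function, so the gain comes from the triangle inequality.

**Organization.** Section 2 contains two simple lemmas. We deduce Theorem 1.1 from Theorem 1.3 in Section 3, and prove Theorem 1.3 in Section 4. Appendix A is needed only for Remark 1.2(iv).

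**Notation.** We write $x\cdot y=\sum_jx_jy_j$, without conjugation, and $X_1,\dots,X_n$ for the rows of $M_n$. The variables $\xi',\xi_1,\xi_2,\dots$ are independent copies of $\xi$. Logarithms are natural, and constants in $O(\cdot)$ and $\lesssim$ depend only on $\xi$.

## 2. Preliminaries

**Definition 2.1** (Lévy concentration function). For $w\in\mathbb C^n$ and $r\ge0$, let
$$\rho_r(w):=\sup_{x\in\mathbb C}\Pr\left(|w_1\xi_1+\dots+w_n\xi_n-x|\le r\right).$$

By conditioning, deleting coordinates of $w$ cannot decrease $\rho_r(w)$. The rows of $M_n$ are independent, so for every fixed $w$,
$$\Pr(|X_i\cdot w|\le r)\le\rho_r(w),\qquad \Pr(\|M_nw\|_\infty\le r)\le\rho_r(w)^n.\tag{2}$$

**Lemma 2.2.** *There is $b\in(0,1/2]$ such that $\Pr(|\xi-x|\le b)\le1-b$ for all $x\in\mathbb C$. Consequently, $\Pr(|\xi-\xi'|\le b)\le1-b$, and $\rho_r(w)\le1-b$ whenever $0<r\le b\|w\|_\infty$.*

*Proof.* Take discs of positive radius around two distinct points of the support of $\xi$, small enough to be a positive distance apart. Both have positive probability, and every sufficiently small disc misses one of them. This gives $b$. The two consequences follow by conditioning on $\xi'$, and by deleting all but a largest coordinate of $w$. ∎

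Let $K:=L/n$, and let $\mathcal O$ be the event that $\|X_i\|_1\le K$ for every $i$. On $\mathcal O$,
$$\|M_nx\|_\infty\le K\|x\|_\infty\qquad\text{for all }x\in\mathbb C^n.\tag{3}$$

**Lemma 2.3.** $\Pr(\mathcal O^c)\le\alpha$.

*Proof.* By Markov's inequality, the Frobenius norm of $N_n$ is at most $n/\sqrt\alpha$ with probability at least $1-\alpha$. In that case $\|X_i\|_1\le\sqrt n\,(\|M\|+n/\sqrt\alpha)\le K$ for every $i$. ∎

## 3. Proof of Theorem 1.1

We may assume that $n$ is large in terms of $\xi$, since for bounded $n$ we can choose $C$ so that $C\alpha\ge1$. Note that $J\ge3$. Set
$$Q:=\sqrt n\,K=L/\sqrt n,\qquad r_j:=Q^{J+1-j},\qquad p_j:=(1-b)\,n^{-2j/5}\qquad(0\le j\le J).$$
The choice of $J$ ensures that $p_J\le\alpha/n$.

### 3.1 Reduction to Gaussian integer vectors

Let $R:=r_0/b+1$ and
$$W:=\{w\in(\mathbb Z+\mathrm i\mathbb Z)^n: R-1\le\|w\|_\infty\le R+1\}.$$
For each $i\in[n]$, choose $v^{(i)}$ with $\|v^{(i)}\|_\infty=1$ and $X_l\cdot v^{(i)}=0$ for all $l\ne i$. We make this choice a measurable function of the rows other than $X_i$, for instance by Gaussian elimination. Round each coordinate of $Rv^{(i)}$ to a nearest Gaussian integer. The resulting vector $w^{(i)}$ lies in $W$ and is independent of $X_i$.

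**Lemma 3.1.** *If $\mathcal O$ holds and $s_n(M_n)\le L^{-J}$, then $\|M_nw^{(i)}\|_\infty\le r_J$ for some $i$.*

*Proof.* Take a unit vector $u$ with $\|u^TM_n\|_2\le L^{-J}$, and an index $i$ with $|u_i|\ge n^{-1/2}$. Only the $i$th coordinate of $M_nv^{(i)}$ can be nonzero, so
$$\|M_nv^{(i)}\|_\infty=\frac{|u^TM_nv^{(i)}|}{|u_i|}\le nL^{-J}.$$
Using (3), $R\le2Q^{J+1}/b$ and $J\ge3$, we obtain
$$\|M_nw^{(i)}\|_\infty\le nRL^{-J}+K\le\frac2b\,Qn^{1-J/2}+K\le\left(\frac2b+1\right)K\le Q=r_J.\qquad∎$$

### 3.2 Rich and poor vectors

Call $w\in W$ *poor* if $\rho_{r_J}(w)\le p_J$, and *rich* otherwise.

**Proposition 3.2.** $\Pr\left(\exists i: w^{(i)}\text{ is poor and }\|M_nw^{(i)}\|_\infty\le r_J\right)\le\alpha$.

*Proof.* Fix $i$ and condition on the rows other than $X_i$, which determine $w^{(i)}$. If $w^{(i)}$ is poor, then by (2) the event $|X_i\cdot w^{(i)}|\le r_J$ has conditional probability at most $p_J\le\alpha/n$. Now sum over $i$. ∎

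**Proposition 3.3.** $\Pr\left(\mathcal O\cap\{\exists\text{ rich }w\in W:\|M_nw\|_\infty\le r_J\}\right)\le e^{-bn/2}$.

Together with Lemmas 2.3 and 3.1, these propositions give
$$\Pr(s_n(M_n)\le L^{-J})\le2\alpha+e^{-bn/2}\le3\alpha,$$
which is Theorem 1.1.

### 3.3 Eliminating rich vectors

*Proof of Proposition 3.3.* By Lemma 2.2, every $w\in W$ has $\rho_{r_0}(w)\le p_0$. Each rich vector therefore belongs to one of the sets
$$W_j:=\{w\in W:\ \rho_{r_{j-1}}(w)\le p_{j-1},\ \ \rho_{r_j}(w)>p_j\},\qquad 1\le j\le J.$$

Fix $j$. Apply Theorem 1.3 with $r=r_j$, $p=p_j$ and $k=\lceil16n^{2/5}/b\rceil$, taking $\Lambda$ to be the set of Gaussian integers of modulus at most $R+1$. Each of $J$, $\log L$ and $\log(4/p_j)$ is $O(n^{0.05})$. Hence
$$s=O(n^{0.85}),\qquad \log(3n|\Lambda|)=O(n^{0.1}),\qquad \frac8{bkp_j}\le\frac{n^{2(j-1)/5}}{2(1-b)}\le n^{2(j-1)/5}.$$
Choose one point of $W_j$ from each part that meets $W_j$. This gives a deterministic set $\mathcal N_j\subseteq W_j$ with
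$$|\mathcal N_j|\le e^{O(n^{0.95})}\left(n^{2(j-1)/5}\right)^n,$$
such that every $w\in W_j$ is within $\ell^\infty$-distance $8r_j/b$ of some $w'\in\mathcal N_j$.

If $\mathcal O$ holds and $\|M_nw\|_\infty\le r_J$, then (3) gives
$$\|M_nw'\|_\infty\le r_J+8Kr_j/b\le Qr_j=r_{j-1}.$$
Since $w'\in W_j$, this last event has probability at most $p_{j-1}^n$ by (2). The probability in the proposition is therefore at most
$$\sum_{j=1}^J|\mathcal N_j|\,p_{j-1}^n\le J\,e^{O(n^{0.95})}(1-b)^n\le e^{-bn/2}.\qquad∎$$

## 4. Proof of Theorem 1.3

By rescaling $\Lambda$, we may take $r=1$. Let $\mu$ be Lebesgue measure on $\mathbb C$, normalized so that a unit disc has measure $1$. In this section, $\|\cdot\|$ is the norm of $L^2(\mu)$. Put $Y:=\xi-\xi'$ and $\delta:=b/(8k)$.

**Step 1: Passing to $L^2$.** Fix $w\in\Lambda^n$ with $\rho_1(w)\ge p$. For $I\subseteq[n]$, define
$$S_I:=\sum_{j\in I}w_j\xi_j,\qquad f_I(x):=\Pr(|S_I-x|\le1),\qquad h_I(z):=\int f_I(x)f_I(x-z)\,d\mu(x).$$
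Then $\|f_I\|>0$ and $\|f_\emptyset\|=1$. Let $S_I'$ be an independent copy of $S_I$. By Fubini's theorem, $h_I(z)$ is the expected measure of the intersection of the unit discs centered at $S_I$ and $S_I'+z$. From this and the Cauchy–Schwarz inequality,
$$h_I(z)\le\Pr(|S_I-S_I'-z|\le2),\qquad 0\le h_I(z)\le\|f_I\|^2.\tag{4}$$

Two unit discs whose centers are at distance at most $1$ contain a common disc of radius $1/2$. So, for disjoint $I,I'\subseteq[n]$, the same reasoning gives
$$\|f_I\|\,\|f_{I'}\|\ge\sup_z\int f_I(x)f_{I'}(z-x)\,d\mu(x)\ge\frac14\sup_z\Pr(|S_I+S_{I'}-z|\le1)\ge\frac p4.\tag{5}$$

Define $d_I:\mathbb C\to[0,1]$ by
$$d_I(z)^2:=\frac{\mathbb E\,\|f_I-f_I(\cdot-zY)\|^2}{2\|f_I\|^2}=1-\frac{\mathbb E\,h_I(zY)}{\|f_I\|^2}.$$
The first expression, translation invariance and the triangle inequality in $L^2$ show that $d_I(z+z')\le d_I(z)+d_I(z')$. For $j\notin I$ we have $f_{I\cup\{j\}}=\mathbb E f_I(\cdot-w_j\xi)$, and so
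$$\|f_{I\cup\{j\}}\|^2=\mathbb E\,h_I(w_jY)=\left(1-d_I(w_j)^2\right)\|f_I\|^2.\tag{6}$$

**Step 2: Choosing a fingerprint.** Choose disjoint $I,I'\subseteq[n]$ minimizing
$$(1-\delta^2)^{-|I|-|I'|}\,\|f_I\|^2\,\|f_{I'}\|^2,$$
and label them so that $\|f_I\|\ge\|f_{I'}\|$. By (5),
$$\|f_I\|^2\ge p/4.\tag{7}$$
Comparing with the pair $(\emptyset,\emptyset)$ and using (5), we get $(1-\delta^2)^{|I|+|I'|}\ge(p/4)^2$. Thus
$$|I|+|I'|\le2\delta^{-2}\log(4/p)=s.$$
Comparing with the pair $(I\cup\{j\},I')$ and using (6), we get
$$w_j\in P:=\{z\in\Lambda:d_I(z)\le\delta\}\qquad\text{for all }j\notin I\cup I'.\tag{8}$$

Call $(I,I',w|_{I\cup I'})$ the *fingerprint* of $w$. It determines $f_I$, and hence $P$. A fingerprint can be encoded by a list of at most $s$ triples, each giving an index, which of the two sets contains it, and a value in $\Lambda$. So there are at most $(2n|\Lambda|+1)^s\le(3n|\Lambda|)^s$ fingerprints.

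**Step 3: Covering $P$.** For each fingerprint, fix a maximal set $T\subseteq P$ whose points are pairwise at distance at least $4/b$. We claim that
$$|T|\le\max\left\{1,\frac8{bkp}\right\}.\tag{9}$$

Suppose that $|T|\ge2$, and let $z\in T$ have the largest modulus. Then $4/b\le\operatorname{diam}T\le2|z|$. Consider
$$Z:=\{t+4lz:\ t\in T,\ l=0,1,\dots,k-1\}.$$
Points with different values of $l$ are at distance at least $4|z|-2|z|\ge4/b$. So $Z$ consists of $k|T|$ points that are pairwise at distance at least $4/b$.

If $|y|>b$, the closed discs of radius $2$ centered at the points $xy$, for $x\in Z$, are disjoint. The first bound in (4) then gives
$$\sum_{x\in Z}h_I(xy)\le1\qquad\text{whenever }|y|>b.\tag{10}$$
On the other hand, subadditivity gives $d_I(x)\le4k\delta=b/2$ for every $x\in Z$. By the second bound in (4), Lemma 2.2 and (7),
$$\mathbb E\left[h_I(xY)\mathbf 1_{|Y|>b}\right]\ge\left(1-d_I(x)^2-\Pr(|Y|\le b)\right)\|f_I\|^2\ge\frac b2\,\|f_I\|^2\ge\frac{bp}8.$$
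Summing over $x\in Z$ and comparing with (10) yields $k|T|\cdot bp/8\le1$. This proves (9).

**Step 4: Forming the partition.** By (8) and the maximality of $T$, each $w_j$ with $j\notin I\cup I'$ is within $4/b$ of some $t_j\in T$. Label $w$ by its fingerprint and one such sequence $(t_j)$. Two vectors with the same label differ by at most $8/b$ in each coordinate. By Step 2 and (9), there are at most $(3n|\Lambda|)^s\max\{1,8/(bkp)\}^n$ labels. ∎

## Appendix A. Proof of (1) for $n^{-1/100}\le\alpha\le n^{-1/300}$

In this range the threshold in (1) is at most $(CL)^{-1}$, so the following bound suffices.

**Proposition A.1.** *Under the hypotheses of Theorem 1.1, let $\eta:=b/(6L)$. Then $\Pr(s_n(M_n)\le\eta)\le\alpha+O(n^{-0.3})$.*

Here we cannot afford a union bound over the rows. We average over them instead, as in the invertibility-via-distance lemma of [13], using ridge leverage scores [1] as weights. Related bounds appear in [18] for polynomial $\|M\|$, and in [19] for continuous noise.

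Besides Hoeffding's inequality, we use two classical facts.

- **Kolmogorov–Rogozin inequality** [12]. Suppose that each of $m$ independent real random variables gives mass at most $1-c$ to every interval of length $\lambda$. Then their sum gives mass $O((cm)^{-1/2})$ to every such interval.
- **Talagrand's inequality** [15, Theorem 2.1.13]. Let $F$ be a convex $1$-Lipschitz function of independent complex random variables bounded by $D$. Then $\Pr(|F-\mathbb EF|\ge tD)\le C_0e^{-c_0t^2}$ for all $t>0$, with absolute constants $C_0,c_0>0$.

Assume that $n$ is large, and put $r:=2n\eta=b/(3K)$. Call a vector *spread* if at least $n^{0.9}$ of its coordinates have modulus at least $r$.

**Lemma A.2.** *Let $X$ be a fixed row vector plus $(\xi_1,\dots,\xi_n)$. Fix a spread vector $v$, a number $\sigma>0$, and a Hermitian matrix $G$ with eigenvalues in $[0,1]$ and $\operatorname{tr}G\ge n^{0.1}$. Then $\ell:=\sigma^2/(\sigma^2+XGX^\dagger)$ satisfies*
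$$\mathbb E\left[\ell\,\mathbf 1_{|X\cdot v|\le r}\right]\lesssim n^{-0.45}\,\mathbb E\ell+n^{-2}.$$

*Proof.* Fix $D$ such that $\xi$ conditioned on $|\xi|\le D$ is nonconstant, and let $\Omega:=\{j:|\xi_j|\le D\}$. By Hoeffding's inequality, with probability $1-O(n^{-2})$,
$$\sum_{j\in\Omega}G_{jj}\gtrsim n^{0.1}\qquad\text{and}\qquad|\{j\in\Omega:|v_j|\ge r\}|\gtrsim n^{0.9}.$$
Since $\ell\le1$, it suffices to prove the lemma conditionally on such an $\Omega$ and on $(\xi_j)_{j\notin\Omega}$. The remaining variables are then i.i.d., bounded and nonconstant.

The function $F:=(XGX^\dagger)^{1/2}$ is convex and $1$-Lipschitz, and
$$m^2:=\mathbb EF^2\gtrsim\sum_{j\in\Omega}G_{jj}\gtrsim n^{0.1}.$$
Talagrand's inequality gives $\operatorname{Var}F=O(1)$, hence $\mathbb EF=m-O(1)$ and $\Pr(F<m/2)\lesssim n^{-2}$. When $F\ge m/2$, Jensen's inequality gives
$$\ell\le\frac{4\sigma^2}{\sigma^2+m^2}\le4\,\mathbb E\ell.$$

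It remains to show that $\Pr(|X\cdot v|\le r)\lesssim n^{-0.45}$. The proof of Lemma 2.2 applies to the conditioned law and gives a constant $b'$. If $j\in\Omega$ and $|v_j|\ge r$, then either the real or the imaginary part of $v_j\xi_j$ gives mass at most $1-b'/2$ to every interval of length $b'r$. The same alternative holds for at least half of these $j$. Apply the Kolmogorov–Rogozin inequality to those terms, conditioning on the others, and cover $[-r,r]$ by $O(1)$ intervals of length $b'r$. ∎

*Proof of Proposition A.1.* Let $v^{(i)}$ be as in Section 3.1.

**Step 1: Eliminating vectors that are not spread.** Consider the non-spread vectors $v$ with $\|v\|_\infty=1$. Record which coordinates have modulus at least $r$, and the square of a grid of side $r$ containing each of them. This partitions these vectors into $e^{O(n^{0.95})}$ sets of $\ell^\infty$-diameter at most $2r$. Fix a representative of each set.

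On $\mathcal O$, if such a $v$ has $\|M_nv\|_\infty\le r$, then its representative $v'$ has $\|M_nv'\|_\infty\le3Kr=b$. For a fixed $v'$, this has probability at most $(1-b)^n$, by (2) and Lemma 2.2. So there is an event $\mathcal O'\subseteq\mathcal O$, of probability at least $1-\alpha-e^{-bn/2}$, on which $|X_i\cdot v^{(i)}|\le r$ implies that $v^{(i)}$ is spread. Write
$$\mathcal E_i:=\{v^{(i)}\text{ is spread and }|X_i\cdot v^{(i)}|\le r\}.$$

**Step 2: Weighting the rows.** For $\sigma>0$, put
$$\ell_i(\sigma):=\sigma^2\left[(\sigma^2+M_nM_n^\dagger)^{-1}\right]_{ii},\qquad \tau(\sigma):=\sum_i\ell_i(\sigma)=\sum_j\frac{\sigma^2}{\sigma^2+s_j^2},$$
where $s_1,\dots,s_n$ are the singular values of $M_n$. Each $\ell_i$ is nondecreasing, and $\tau(2\sigma)\le4\tau(\sigma)$.

Let $B_i$ be $M_n$ with row $i$ deleted, and let $G_i:=\sigma^2(\sigma^2+B_i^\dagger B_i)^{-1}$. The Schur complement formula and eigenvalue interlacing give
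$$\ell_i(\sigma)=\frac{\sigma^2}{\sigma^2+X_iG_iX_i^\dagger},\qquad \tau(\sigma)\le\operatorname{tr}G_i\le\tau(\sigma)+1.\tag{11}$$
Define
$$U_\sigma:=\mathbf 1_{\tau(\sigma)\ge n^{0.1}}\sum_i\frac{\ell_i(\sigma)}{\tau(\sigma)}\mathbf 1_{\mathcal E_i}.$$
By (11), and Lemma A.2 applied conditionally on $B_i$, every fixed $\sigma$ satisfies
$$\mathbb EU_\sigma\le2\sum_i\mathbb E\left[\mathbf 1_{\operatorname{tr}G_i\ge n^{0.1}}\frac{\ell_i(\sigma)\mathbf 1_{\mathcal E_i}}{\operatorname{tr}G_i}\right]\lesssim n^{-0.45}\sum_i\mathbb E\,\frac{\ell_i(\sigma)}{\tau(\sigma)}+n^{-1}\lesssim n^{-0.45}.\tag{12}$$

**Step 3: Choosing $\sigma$.** Suppose that $\mathcal O'$ holds and $s_n(M_n)\le\eta$, so that $\tau(\eta)\ge1/2$. Since $G_iv^{(i)}=v^{(i)}$, we have $X_iG_iX_i^\dagger\ge|X_i\cdot v^{(i)}|^2/n$. If $\mathcal E_i$ fails, then $|X_i\cdot v^{(i)}|>r$, and (11) gives $\ell_i(\eta)\le n\eta^2/r^2=1/(4n)$. Therefore
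$$\sum_i\ell_i(\eta)\mathbf 1_{\mathcal E_i}\ge\tau(\eta)-\frac14\ge\frac{\tau(\eta)}2.$$

Let $\sigma$ be the first of $\eta,2\eta,4\eta,\dots$ with $\tau(\sigma)\ge n^{0.1}$. Either $\sigma=\eta$ or $\tau(\sigma)\le4n^{0.1}$. In both cases $\tau(\sigma)\le8n^{0.1}\tau(\eta)$, and so $U_\sigma\ge n^{-0.1}/16$.

On $\mathcal O$ we have $\|M_n\|\le L$, so $\tau(L)\ge n/2$ and $\sigma\le2L$. Thus $\sigma$ lies in a deterministic set of size $O(n^{0.05})$. By (12), Markov's inequality and a union bound over this set,
$$\Pr\left(\mathcal O'\cap\{s_n(M_n)\le\eta\}\right)\lesssim n^{0.05}\cdot n^{0.1}\cdot n^{-0.45}=n^{-0.3}.\qquad∎$$
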